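\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Discrete convexity without unimodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study classes of discrete convexity in the sense of Danilov and Koshevoy \cite{DK}, with no assumption of unimodularity.

Consider a class of integer polytopes which is closed under integer translations, the map $x\mapsto -x$, integer dilations and passage to faces. We call it a {\em DC-class} if any two of its members intersect in an integer polytope (possibly empty). By Edmonds' theorem \cite{Ed}, the integer g-polymatroids form a DC-class. So do the {\em $L^\natural$-polytopes}, which are given by integer bounds on the $x_i$ and the $x_i-x_j$. Discrete convex analysis \cite{Mu} is built on these two classes.

It is shown in \cite{DK} that DC-classes are governed by {\em pure systems} of subspaces. The main examples there come from unimodular systems: either the edge directions or the facet normals are unimodular. Seymour's theorem \cite{Sey} describes the unimodular systems. About a general pure system, \cite{DK} proves that it is finite and that its dual is pure. This leaves three questions.

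1) How large can a DC-class be?

2) Does discrete convexity force unimodularity? In particular, does some form of Edmonds' theorem hold for root systems other than $A_n$?

3) What distinguishes the two classical classes from all the others?

For question 1) we prove a sharp bound. If a DC-class in $\mathbb Z^n$ has $e$ edge directions and $f$ facet directions, then
$$
(e+1)(f+1)\le 2^n\left(\binom{n+1}2+1\right).
$$
Equality forces the class to consist, in a suitable basis, of g-polymatroids or of $L^\natural$-polytopes (Theorem 1).

The answer to the first half of question 2) is `No', starting from dimension $4$. For each irreducible root system we find the largest DC-class in the root lattice which is invariant under the Weyl group (Theorem 2). Besides the polymatroid class in type $A_n$, there is a new infinite series in type $D_n$ and an exceptional class in type $E_6$. These contain the cross-polytopes, the $24$-cell and the root polytope of $E_6$. For these polytopes neither the edge directions nor the facet normals are unimodular. The series $D_n$ attains the above bound asymptotically. In types $E_7$ and $E_8$ only polytopes of dimension at most two survive.

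Question 3) has two answers. One is the case of equality in Theorem 1. The other is that permutation symmetry alone forces one of the two classical forms (Theorem 3).

Let us compare this with earlier work. Heller \cite{He} proved that $e\le\binom{n+1}2$ for unimodular systems. This fails for general DC-classes, where $e$ can be $2^n-1$, and Theorem 1 is its replacement. The closest result we know is the inequality of Kupavskii and Weltge \cite{KW} for families of vectors with scalar products $0$ and $1$. Our argument is different, and gives their inequality too. The maximality of g-polymatroids under inclusion is proved in \cite{DK} and \cite{FKPP}, whereas Theorem 1 compares them with every DC-class. Unimodularity is known to be necessary when {\em all} polytopes with prescribed edge directions are admitted \cite{DK,BK}. The new classes escape this because they also restrict the faces of higher dimension. Polytopes with edges parallel to roots are studied in \cite{ACEP}, and convex analysis over classical root systems in \cite{Iw}. Theorem 2 determines how much of the intersection theorem they can retain under the full Weyl group.

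We do not classify all DC-classes, and Proposition 2 shows that there are doubly exponentially many maximal ones. Also, the new classes are not closed under summation, and they have far fewer flats than the class of g-polymatroids.

Section 2 contains the facts on pure systems which we need. Theorem 1 is proved in Section 3 and Theorem 2 in Section 4. Section 5 treats symmetric and maximal classes.

\paragraph{Notations.}
$M$ is a lattice of rank $n$, $V=M\otimes\mathbb R$, and $M^*\subset V^*$ is the dual lattice. For a rational subspace $F\subset V$ we put $F(\mathbb Z)=F\cap M$. The subspace $Tan(P)$ is spanned by $P-P$. The characteristic vector of a set $S$ is ${\bf 1}_S$. The {\em residue} of a vector of $M$ or $M^*$ is its class modulo $2$. We put $D=\binom{n+1}{2}$. Results of \cite{DK} are numbered as in its arXiv version.

\section{Pure systems: the basics}

A subgroup of $M$ is {\em pure} if it contains every integer point of its linear span. A set of vectors is {\em unimodular} if each of its subsets generates a pure subgroup.\medskip

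{\bf Definition.} A family $\mathcal U$ of rational subspaces of $V$, called {\em flats}, is a {\em pure system} if $F(\mathbb Z)+G(\mathbb Z)$ is pure for all $F,G\in\mathcal U$.\medskip

Let $\mathcal Pt(\mathcal U)$ be the class of integer polytopes $P$ such that $Tan(Q)\in\mathcal U$ for every face $Q$ of $P$, including $P$ itself. We use two results of \cite{DK}.\smallskip

(P1) If $\mathcal P$ is a DC-class, then $\mathcal U(\mathcal P)=\{Tan(P),\ P\in\mathcal P\}$ is a pure system. If $\mathcal U$ is a pure system, then $\mathcal Pt(\mathcal U)$ is a DC-class (Proposition 4 and Theorem 2 there).\smallskip

(P2) If $\mathcal U$ is a pure system, so is $\mathcal U^\bot=\{F^\bot,\ F\in\mathcal U\}$ (Theorem 1 there).\medskip

Choose a primitive generator on each line of $\mathcal U$, and let $L\subset M$ be the set of these vectors. Choose a primitive equation for each hyperplane of $\mathcal U$, and let $H\subset M^*$ be the set of these covectors. Put $e=|L|$ and $f=|H|$. When $\mathcal U=\mathcal U(\mathcal P)$, these are the {\em edge directions} and the {\em facet directions} of $\mathcal P$. Passing to $\mathcal U^\bot$ interchanges $L$ and $H$.\medskip

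{\bf Example 1. The classical classes.} The vectors $\pm e_i$ and $e_i-e_j$ form the unimodular system $\mathbb A_n$. The subspaces spanned by its subsets form a pure system $\mathcal U(\mathbb A_n)$, with $e=D$ and $f=2^n-1$. Its integer polytopes are the integer g-polymatroids \cite[Example 14]{DK}.

The flats of $\mathcal U(\mathbb A_n)^\bot$ are the subspaces spanned by vectors ${\bf 1}_S$ with pairwise disjoint supports. Here $e=2^n-1$ and $f=D$, and the integer polytopes are the $L^\natural$-polytopes \cite[Section 6]{DK}. In both systems every flat is the tangent space of a polytope of the class. $\Box$\medskip

{\bf Lemma 1.} {\em In a pure system,

a) the elements of $L$ have distinct non-zero residues, and so do the elements of $H$;

b) $h(l)\in\{0,\pm1\}$ for all $l\in L$ and $h\in H$.}\medskip

Proof. A primitive vector has non-zero residue. If two distinct vectors $l,l'\in L$ had the same residue, the integer point $(l+l')/2$ would violate the purity of $\mathbb Zl+\mathbb Zl'$. For $H$, use (P2). Finally, if $h(l)\ne0$, then $(\ker h)(\mathbb Z)+\mathbb Zl$ has index $|h(l)|$ in $M$. $\Box$\medskip

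{\bf Lemma 2.} {\em Let a pure system be invariant under a reflection $s(x)=x-\varphi(x)r$, where $r\in M$ and $\varphi\in M^*$. If $l\in L$ is not parallel to $r$, then $|\varphi(l)|\le1$.}\medskip

Proof. Suppose $\varphi(l)\ne0$. The subgroup $\mathbb Zl+\mathbb Zs(l)=\mathbb Zl+\mathbb Z\varphi(l)r$ is pure and its span contains $r$. So it contains $r$, and $\varphi(l)=\pm1$. $\Box$\medskip

In small dimension, unimodularity cannot be avoided.\medskip

{\bf Proposition 1.} {\em If $n\le3$, then at least one of the sets $L$, $H$ is unimodular.}\medskip

Proof. A non-unimodular set contains an independent subset which generates a non-pure subgroup. In $L$ and in $H$ such a subset has at least three elements. So, if the assertion fails, then $n=3$ and there are triples $l_1,l_2,l_3$ and $h_1,h_2,h_3$ generating subgroups of finite indices $p,q\ge2$.

The matrix $(h_i(l_j))$ has entries $0,\pm1$ and determinant $\pm pq$. Hadamard's inequality gives $pq\le3\sqrt3$, hence $p=q=2$. The $l_j$ are therefore dependent modulo $2$, and by Lemma 1 the dependence is $l_1+l_2+l_3\equiv0$. Thus each row of the matrix has an even sum, and so contains a zero. Now Hadamard's inequality gives $pq\le2\sqrt2$, a contradiction. $\Box$

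\section{The size of a pure system}

{\bf Theorem 1.} {\em Every pure system satisfies
\begin{equation}\label{main}
(e+1)(f+1)\le 2^n(D+1).
\end{equation}
If equality holds, then in a suitable basis of $M$ the system is contained in $\mathcal U(\mathbb A_n)$ or in $\mathcal U(\mathbb A_n)^\bot$.}\medskip

By Example 1, both classical classes attain the bound. By (P1), a DC-class which attains it consists of g-polymatroids or of $L^\natural$-polytopes.

The idea is to look at one matrix in two ways. Modulo $2$ it is a part of the Fourier transform, and over $\mathbb R$ it has small rank. Comparing the Frobenius and operator norms of a partial Fourier matrix is familiar from uncertainty principles \cite{DS}.\medskip

Proof of (\ref{main}). Let $A$ be the matrix with rows indexed by $L\cup\{0\}$, columns indexed by $H\cup\{0\}$, and entries $(-1)^{h(l)}$. By Lemma 1b),
\begin{equation}\label{quad}
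A_{l,h}=1-2h(l)^2=1-2\langle l\otimes l,\,h\otimes h\rangle .
\end{equation}
The space of symmetric tensors has dimension $D$, so $\mathrm{rank}\,A\le D+1$.

By Lemma 1a), $A$ is a submatrix of the character table $\Xi$ of the group $M/2M$. Since $\Xi\,\Xi^T=2^nI$, each singular value of $A$ is at most $2^{n/2}$. The sum of the squares of the singular values equals the sum of the squares of the entries, which is $(e+1)(f+1)$. $\Box$\medskip

The case of equality takes three more lemmas.\medskip

{\bf Lemma 3.} {\em If equality holds in (\ref{main}), then $e=2^n-1$ or $f=2^n-1$.}\medskip

Proof. For $n=2$, equality means $e=f=3$. So let $n\ne2$.

In the case of equality, $A$ has rank $D+1$ and all its non-zero singular values equal $2^{n/2}$. By (\ref{quad}), the tensors $l\otimes l$ span $\mathrm{Sym}^2V$ and the tensors $h\otimes h$ span $\mathrm{Sym}^2V^*$.\smallskip

{\em Step 1. Periodicity.} Let $X\subset M/2M$ and $Y\subset M^*/2M^*$ be the sets of residues of $L\cup\{0\}$ and $H\cup\{0\}$. Consider two orthogonal projections on the space of real functions on $M/2M$. The first, $p$, is multiplication by ${\bf 1}_X$. The second, $q$, projects onto the span of the characters from $Y$. Its matrix is
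$$
q(x,x')=\kappa(x+x'),\qquad \kappa(x)=2^{-n}\sum_{y\in Y}(-1)^{y(x)}.
$$
The operator $pqp$ is $2^{-n}AA^T$ extended by zero, so it is idempotent. Hence
$$
((1-p)qp)^T\,((1-p)qp)=pqp-(pqp)^2=0 .
$$
Thus $qp=pqp$. Transposing, we find that $p$ and $q$ commute, that is,
$$
\kappa(x+x')\,({\bf 1}_X(x)-{\bf 1}_X(x'))=0\quad\mbox{for all }x,x'.
$$

Let $K$ be the subgroup generated by the support of $\kappa$, and let $k$ be its dimension over $\mathbb F_2$. The last equation shows that $X$ is a union of cosets of $K$. By Fourier inversion, $Y$ is a union of cosets of $K^\bot$. Let $a$ and $b$ be the numbers of these cosets. Then $|X||Y|=2^nab$, so
\begin{equation}\label{ab}
ab=D+1 .
\end{equation}
Since $X$ and $Y$ contain zero, $K\subset X$ and $K^\bot\subset Y$.\smallskip

{\em Step 2. Lifting $K$.} Let $L_1\subset L$ consist of the vectors with residues in $K$, and let $H_1\subset H$ consist of the covectors with residues in $K^\bot$. Independence modulo $2$ implies linear independence. So $V_1=\mathbb RL_1$ has dimension at least $k$, and $\mathbb RH_1$ has dimension at least $n-k$.

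For $l\in L_1$ and $h\in H_1$ the number $h(l)$ is even, hence zero. Therefore $\dim V_1=k$ and $\mathbb RH_1=V_1^\bot$. The lattice $N=V_1^\bot\cap M^*$ is pure of rank $n-k$ and contains $H_1$. Consequently $N/2N=K^\bot$.\smallskip

{\em Step 3. Counting cosets.} Suppose the residues of $l,l'\in L$ lie in the same coset of $K$. We claim that $l\equiv\pm l'$ modulo $V_1$.

For $h\in H_1$ the numbers $h(l)$ and $h(l')$ have the same parity and lie in $\{0,\pm1\}$. So $h$ vanishes on $l-l'$ or on $l+l'$. If neither vector lies in $V_1$, their annihilators in $N$ have rank $n-k-1$, and so map to proper subgroups of $N/2N$. These two subgroups cover $N/2N$, because $H_1\cup\{0\}$ maps onto it. No group is the union of two proper subgroups, and the claim follows.

Thus the image of $L$ in $V/V_1$ has at most $a-1$ non-zero elements up to sign. Their squares span $\mathrm{Sym}^2(V/V_1)$. Hence
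$$
a-1\ge\alpha:=\binom{n-k+1}2,\qquad\mbox{and dually}\qquad b-1\ge\beta:=\binom{k+1}2 .
$$
We have $D=\alpha+\beta+k(n-k)$. So (\ref{ab}) gives
$$
k(n-k)\ge\alpha\beta=k(n-k)\,\frac{(k+1)(n-k+1)}4 .
$$
As $n\ne2$, this forces $k=0$ or $k=n$. In the first case $Y$ contains every residue, and in the second case $X$ does. $\Box$\medskip

The next lemma is a variant of the criterion of Ghouila-Houri \cite{GH}.\medskip

{\bf Lemma 4.} {\em If $e=2^n-1$ and $H$ spans $V^*$, then $H$ is unimodular.}\medskip

Proof. It suffices to show that each basis $h_1,\dots,h_n$ of $V^*$ chosen from $H$ generates $M^*$. Fix $i$, and let $v_i\in M$ be a primitive vector annihilated by all $h_j$ with $j\ne i$. Some $l\in L$ has the same residue as $v_i$. For $j\ne i$ the number $h_j(l)$ is even, hence zero. So $l=\pm v_i$, and $h_i(v_i)=\pm1$ by Lemma 1b). The basis dual to $(h_i)$ therefore lies in $M$. $\Box$\medskip

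{\bf Lemma 5.} {\em If $e=2^n-1$, then for every flat $F$ each $l\in L$ with residue in $F(\mathbb Z)/2F(\mathbb Z)$ belongs to $F$. These vectors span $F$.}\medskip

Proof. If $l\notin F$, then $F(\mathbb Z)\oplus\mathbb Zl$ is pure, and its reduction modulo $2$ embeds in $M/2M$. So the residue of $l$ is outside $F(\mathbb Z)/2F(\mathbb Z)$. This proves the first assertion. The second holds because $L$ represents every non-zero residue. $\Box$\medskip

End of the proof of Theorem 1. By Lemma 3 and (P2) we may assume that $e=2^n-1$. Then $f=D$. We saw in the proof of Lemma 3 that the tensors $h\otimes h$ span $\mathrm{Sym}^2V^*$ (for $n=2$ this is clear, as $f=3$). So $H$ spans $V^*$, and it is unimodular by Lemma 4.

We now use the case of equality in Heller's theorem: a unimodular system of rank $n$ with $D$ pairs of opposite non-zero vectors is isomorphic to $\mathbb A_n$ \cite{He,DG}. In suitable coordinates, therefore, $H$ consists of the forms $x_i$ and $x_i-x_j$, up to sign. By Lemma 1b) each element of $L$ is $\pm{\bf 1}_S$ for some $S$. By counting, every non-empty $S$ occurs.

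Let $F$ be a flat and put $\mathcal S=\{S,\ {\bf 1}_S\in F\}$. By Lemma 5, $\mathcal S$ is closed under symmetric difference, and the corresponding vectors span $F$. The identity
$$
2\cdot{\bf 1}_{S\cap T}={\bf 1}_S+{\bf 1}_T-{\bf 1}_{S\triangle T}
$$
shows that $\mathcal S$ is also closed under intersection. So $\mathcal S$ is a ring of sets. Its atoms are disjoint, and their characteristic vectors span $F$. Thus $F\in\mathcal U(\mathbb A_n)^\bot$. $\Box$\medskip

{\bf Remark.} Suppose that $B\subset V$ and $C\subset V^*$ are spanning sets and that $c(b)\in\{0,1\}$ for all $b\in B$, $c\in C$. Take $M=\mathbb ZB$. Each of the two sets has distinct residues, and $(-1)^{c(b)}=1-2c(b)$ is a matrix of rank at most $n+1$. The proof of (\ref{main}) then gives $|B||C|\le(n+1)2^n$, which is the theorem of \cite{KW}.

\section{DC-classes associated to root systems}

In this section $\Phi$ is an irreducible simply laced root system, with $(\alpha,\alpha)=2$ for all roots. The lattice is $M=\mathbb Z\Phi$, and $W$ is the Weyl group. The other root systems are treated in a remark at the end.

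A {\em root subspace} is a subspace $F$ spanned by roots. Its {\em type} is the type of the root system $\Phi_F=\Phi\cap F$. Every $\Phi_F$ is $W$-conjugate to the subsystem generated by a set of simple roots \cite[VI, \S1.7]{Bou}. In particular, $F(\mathbb Z)=\mathbb Z\Phi_F$.

For $D_n$, $n\ge4$, we take the roots $\pm e_i\pm e_j$. Then $M$ is the set of vectors of $\mathbb Z^n$ with even sum of coordinates. For $S\subset\{1,\dots,n\}$ and $\sigma\in\{\pm1\}^S$ put
$$
F(S,\sigma)=\Big\{x\in\mathbb R^S,\ \sum_{i\in S}\sigma_ix_i=0\Big\}.
$$

{\bf Definition.} The system $\mathcal U_\Phi$ consists of $0$ and of the following subspaces.
\begin{center}
\begin{tabular}{ll}
$A_n$ & all root subspaces;\\
$D_n$ & $F(S,\sigma)$ with $|S|\ge2$, and $\mathbb R^S$ with $|S|>n/2$;\\
$E_6$ & root subspaces of irreducible type other than $A_5$;\\
$E_7$, $E_8$ & root subspaces of type $A_1$ or $A_2$.
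\end{tabular}
\end{center}

{\bf Theorem 2.} {\em The system $\mathcal U_\Phi$ is pure. The class $\mathcal Pt(\mathcal U_\Phi)$ is a $W$-invariant DC-class, and it contains every $W$-invariant DC-class. It contains a polytope of full dimension if and only if $\Phi$ is not $E_7$ or $E_8$.}\medskip

We begin with the edges.\medskip

{\bf Lemma 6.} {\em In a $W$-invariant DC-class every edge is parallel to a root.}\medskip

Proof. Write $l\in L$ as a sum of roots $\alpha_1+\dots+\alpha_m$ with $m$ minimal. If $(\alpha_i,\alpha_j)<0$, then $\alpha_i+\alpha_j$ is a root or zero, contrary to minimality. Hence $(l,\alpha_1)\ge2$. By Lemma 2, $l$ is parallel to $\alpha_1$. $\Box$\medskip

Thus every flat of such a class is a root subspace. For $D_n$ we need a criterion of purity.

To a set of roots attach the graph on $\{1,\dots,n\}$ in which each root $\pm e_i\pm e_j$ joins $i$ and $j$. We ignore isolated vertices. A component $S$ is {\em balanced} if all its roots lie in one subspace $F(S,\sigma)$.\medskip

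{\bf Lemma 7.} {\em A set of roots of $D_n$ generates a pure subgroup of $M$ if and only if it has at most one unbalanced component.}\medskip

Proof. The roots of a spanning tree of a component $S$ generate $F(S,\sigma)\cap\mathbb Z^n$ for some $\sigma$. If the component is balanced, its other roots add nothing. Otherwise some root has $\sum\sigma_ix_i=\pm2$, and the component generates all vectors of $\mathbb Z^S$ with even sum.

Suppose that $i$ and $j$ lie in different unbalanced components. Then $e_i+e_j$ belongs to $M$ and to the span, but not to the subgroup.

Suppose that there is at most one unbalanced component, and let $x\in M$ lie in the span. On each balanced component the coordinates of $x$ have even sum. So the same is true on the unbalanced one, and $x$ belongs to the subgroup. $\Box$\medskip

Proof of Theorem 2. We show that $\mathcal U_\Phi$ is pure, and that $\mathcal U=\mathcal U(\mathcal P)$ is contained in $\mathcal U_\Phi$ for every $W$-invariant DC-class $\mathcal P$. By (P1) this gives the first two assertions. Polytopes of full dimension are exhibited in Examples 2 and 3 below; in type $A_n$ take a simplex.\smallskip

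{\em Type $A_n$.} The root system is unimodular, so Lemma 6 is all that is needed.\smallskip

{\em Type $D_n$.} The graph of each non-zero flat of $\mathcal U_\Phi$ has one component. Take two such flats. If their supports meet, the union of the graphs has one component. If the supports are disjoint, they cannot both have more than $n/2$ elements, so at most one component is unbalanced. By Lemma 7 the system is pure.

Now let $F\in\mathcal U$ be non-zero. Suppose that the graph of $\Phi_F$ has at least two components, and choose vertices $i$, $j$ in two of them. The transformation $w$ which changes the signs of $x_i$ and $x_j$ belongs to $W$. The graph of $\Phi_F\cup w\Phi_F$ has the same components. The component of $i$ now contains both $e_i+e_k$ and $e_i-e_k$ for some $k$, so it is unbalanced. The same holds for the component of $j$. This contradicts Lemma 7.

So there is one component $S$, and $F$ is $F(S,\sigma)$ or $\mathbb R^S$. In the second case $|S|>n/2$. Otherwise a permutation would move $S$ to a disjoint set, again contradicting Lemma 7.\smallskip

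{\em Type $E_n$: purity.} Let $F,G\in\mathcal U_\Phi$ be non-zero. Put
$$
N=F(\mathbb Z)+G(\mathbb Z),\qquad \Psi=\Phi\cap N,\qquad \Psi'=\Phi_{F+G}.
$$
If $F$ and $G$ are not orthogonal, then $\Psi$ is irreducible. If they are orthogonal, then the irreducible components of $\Psi$ are $\Phi_F$ and $\Phi_G$. The integer points of $F+G$ are generated by $\Psi'$. So we have to show that $\Psi=\Psi'$.

Suppose not. Then some irreducible component of $\Psi'$ contains a proper closed subsystem of the same rank, which is a union of components of $\Psi$. By the classification of Borel and de Siebenthal \cite{BdS}, such subsystems are as follows:
\begin{center}
none in $A_r$;\quad $4A_1$ in $D_4$;\quad $A_3+2A_1$ in $D_5$;\quad $3A_2$ and $A_5+A_1$ in $E_6$.
\end{center}
For $\Phi=E_6$ this list covers all possible components of $\Psi'$. Only $A_5+A_1$ has at most two components. It would require $F$ or $G$ to have type $A_5$, which is excluded. For $E_7$ and $E_8$ the rank of $\Psi'$ is at most $4$. The only candidate is then $4A_1$, which has too many components.\smallskip

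{\em Type $E_n$: the inclusion $\mathcal U\subset\mathcal U_\Phi$.} First we show that no flat has reducible type. Suppose that $Tan(P)$ has reducible type. By Lemma 6 the tangent cone of $P$ at a vertex is generated by roots. It is therefore the product of two non-zero pointed cones in orthogonal subspaces. One extreme ray from each factor spans a two-dimensional face. So $\mathcal U$ contains a plane spanned by two orthogonal roots.

All such planes are $W$-conjugate. Indeed, the roots orthogonal to a given root form an irreducible system, of type $A_5$, $D_6$ or $E_7$. But $\Phi$ has a root subspace of type $D_4$. In its standard coordinates, the planes spanned by $e_1\pm e_2$ and by $e_3\pm e_4$ are not mutually pure, by Lemma 7. This is a contradiction.

Let $\Phi=E_6$, and suppose that $\mathcal U$ has a flat of type $A_5$. Then it has an edge direction, and hence contains all root lines. The flat is conjugate to the hyperplane obtained by deleting the end of the short arm of the Dynkin diagram. The deleted simple root has coefficient $2$ in the highest root. This contradicts Lemma 1b).

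Let $\Phi$ be $E_7$ or $E_8$, and suppose that $\mathcal P$ contains a polytope of dimension at least $3$. A three-dimensional face has irreducible type, that is, type $A_3$. All root subspaces of type $A_3$ are conjugate. Indeed, two paths with three nodes inside a subdiagram of type $A$ are conjugate, and any two such paths in the Dynkin diagram are linked by a chain of these moves.

Now $\Phi$ has a root subspace of type $D_6$. In its standard coordinates, $\mathbb R^{\{1,2,3\}}$ and $\mathbb R^{\{4,5,6\}}$ both have type $A_3$. By Lemma 7 they are not mutually pure. So all flats have dimension at most $2$, and their types are $A_1$ or $A_2$. $\Box$\medskip

{\bf Example 2. Cross-polytopes.} Let $n\ge4$ and
$$
C=\mathrm{co}\{\pm e_1,\dots,\pm e_n\}-e_1 .
$$
Its vertices belong to the lattice $D_n$. Its proper faces are simplices with tangent spaces $F(S,\sigma)$. So $C\in\mathcal Pt(\mathcal U_{D_n})$.

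The edge directions of $C$ include $e_1\pm e_2$ and $e_3\pm e_4$, so they are not unimodular. The primitive facet normals are the vectors $\sigma/2$, $\sigma\in\{\pm1\}^n$. Take the four of them whose signs begin with
$$
({+}{+}{+}{+}),\quad({+}{+}{-}{-}),\quad({+}{-}{+}{-}),\quad({+}{-}{-}{+})
$$
and continue with pluses. They are linearly independent, and half of their sum is $(1,0,0,0,1,\dots,1)\in M^*$. So the facet normals are not unimodular either. By Proposition 1, dimension $4$ is the first in which this can happen.

Each coordinate hyperplane is the tangent space of a smaller cross-polytope, which also belongs to the class. Therefore
$$
e=n(n-1),\qquad f=2^{n-1}+n .
$$
The ratio of the two sides of (\ref{main}) tends to $1$ as $n\to\infty$. Thus the two classical classes are the only exact extremals in Theorem 1, but not the only asymptotic ones. $\Box$\medskip

{\bf Example 3. The $24$-cell and the root polytope of $E_6$.} Let $P=\mathrm{co}(\Phi)$, where $\Phi$ is $D_4$ or $E_6$. We use Wythoff's description of the faces of an orbit polytope \cite{Max}. Up to $W$, the tangent spaces of the faces of $P$ are spanned by those sets of simple roots in which each connected component contains a root not orthogonal to the highest root.

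There is exactly one simple root not orthogonal to the highest root. It is the central node of $D_4$, and the end of the short arm of $E_6$. So all faces have irreducible type. In $D_4$ every such root subspace belongs to $\mathcal U_\Phi$. In $E_6$ the type $A_5$ does not occur, because the only subdiagram of that type misses this node. Hence $P\in\mathcal Pt(\mathcal U_\Phi)$ in both cases.

The $24$-cell has $12$ edge directions and $12$ facet directions, while Heller's bound in dimension $4$ is $10$. For $E_6$ these numbers are $36$ and $27$, and the bound is $21$. So none of these four systems is unimodular. Nevertheless
$$
aP\cap(m+bP)
$$
is an integer polytope for all positive integers $a,b$ and all $m\in M$. $\Box$\medskip

{\bf Remark.} The root lattices of types $C_n$, $F_4$ and $G_2$ are those of types $D_n$, $D_4$ and $A_2$ (with $D_3=A_3$). Their Weyl groups contain and normalize the simply laced ones. The largest class of Theorem 2 is unique, so it is preserved by the larger group and is again the answer.

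In type $B_n$ the lattice is $\mathbb Z^n$. Changing the sign of a coordinate preserves residues. By Lemma 1a) every edge is then parallel to a coordinate axis, and the largest class consists of the boxes.

\section{Symmetric and maximal classes}

The most natural symmetry in applications is the permutation of the coordinates of $\mathbb Z^n$. It leaves room only for the classical forms.\medskip

{\bf Theorem 3.} {\em Let $\mathcal P$ be a DC-class in $\mathbb Z^n$ which is invariant under permutations of coordinates. Then either all members of $\mathcal P$ are g-polymatroids, or all its $n$-dimensional members are $L^\natural$-polytopes.}\medskip

Proof. Suppose that some $l\in L$ is not in $\mathbb A_n$. Apply Lemma 2 to the transpositions. It shows that any two coordinates of $l$ differ by at most $1$. After a change of sign we have $l\ge0$. Since $l$ is not a unit vector, at least two of its coordinates are positive.

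By (P2) the same argument applies to any $h\in H$ which is not of the form $\pm x_i$ or $x_i-x_j$. If both $l$ and $h$ exist, permute $h$ so that two of its positive coordinates face positive coordinates of $l$. Then $h(l)\ge2$, contrary to Lemma 1b).

So either $L\subset\mathbb A_n$, or every facet direction is $\pm x_i$ or $x_i-x_j$. These are the two alternatives of the theorem. $\Box$\medskip

Without symmetry, and below the bound of Theorem 1, there is no comparably short list.\medskip

{\bf Proposition 2.} {\em Up to automorphisms of the lattice, there are at least
$$
2^{(n-2)2^{n-1}-n(n+1)}
$$
maximal DC-classes in $\mathbb Z^n$ which contain an $n$-dimensional polytope.}\medskip

Proof. For each non-empty $S\subset\{1,\dots,n\}$ choose, up to sign, a vector $v_S$ with support $S$ and non-zero coordinates $\pm1$. Let $\mathcal U$ consist of the coordinate subspaces and the lines $\mathbb Rv_S$.

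This system is pure. If $v_S\notin\mathbb R^T$, then $v_S$ has a coordinate $\pm1$ outside $T$. If $S\ne S'$, say $i\in S\setminus S'$, then for any $j\in S'$ the minor of $v_S,v_{S'}$ in the positions $i,j$ is $\pm1$.

The class $\mathcal Pt(\mathcal U)$ contains the unit cube and all segments $[0,v_S]$. Extend it to a maximal DC-class. By Lemma 1a), different choices of the vectors give different maximal classes. The number of choices is
$$
\prod_{S\ne\emptyset}2^{|S|-1}=2^{(n-2)2^{n-1}+1}.
$$
Suppose that an automorphism $g$ carries a given class to one containing the unit cube. Then each $g^{-1}e_i$ is a primitive edge vector of the given class, and there are fewer than $2^{n+1}$ such vectors. So each equivalence class contains at most $2^{n(n+1)}$ of the classes constructed. $\Box$\medskip

By contrast, a unimodular system of rank $n$ consists, in a suitable basis, of at most $D$ pairs of vectors with coordinates $0,\pm1$. So there are only $2^{O(n^3)}$ such systems up to isomorphism. In this sense almost all maximal DC-classes do not come from unimodular systems.

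\end{document}
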